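\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\wt}{\widetilde}

\title[Ornstein--Uhlenbeck fluctuations in random partitions]{The exact range of Ornstein--Uhlenbeck fluctuations for component counts of random partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Garza and Wang recently proved a quenched Ornstein--Uhlenbeck limit theorem for the number of components of size $j_n$ in the Chinese restaurant process, assuming $(\log n)^2\ll j_n\ll n^{\alpha/(1+\alpha)}/(\log\log n)^{1/(1+\alpha)}$. We find all sequences $(j_n)$ for which this limit holds. Annealed convergence holds if and only if $1\ll j_n\ll n^{\alpha/(1+\alpha)}$. Quenched convergence holds if and only if a series test is also satisfied, which for nondecreasing sequences reads $j_n\gg(\log\log n)^2$. When the test fails, we identify all limit points of the quenched laws. They are shifts of the Ornstein--Uhlenbeck process, and polynomial shifts of degree $k$ first appear at $j_n\asymp(\log\log n)^{2/(2k+1)}$. We also give a necessary and sufficient condition for the Ornstein--Uhlenbeck limit in the infinite urn model with arbitrary frequencies.
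\end{abstract}
\maketitle

\section{Introduction and main results}

The Chinese restaurant process with parameters $\alpha\in(0,1)$ and $\theta>-\alpha$ generates a consistent sequence of exchangeable partitions $\Pi_n$ of $\{1,\dots,n\}$ \cite{Pit}. Let $C_j(n)$ be the number of components of $\Pi_n$ of size $j$, with $C_j(0)=0$. For fixed $j$, almost surely,
\[
\frac{C_j(n)}{n^\alpha}\to p_j^{(\alpha)}S_\alpha,\qquad p_j^{(\alpha)}:=\frac{\alpha\,\Gamma(j-\alpha)}{\Gamma(1-\alpha)\,j!},
\]
where $S_\alpha=\lim_n|\Pi_n|/n^\alpha$ is the $\alpha$-diversity. The fluctuations for fixed $j$ are described in \cite{Kar,BF,GW}.

Banderier, Kuba and Wallner \cite{BKW} let $j=j_n$ tend to infinity and found a phase transition. Put
\[
\lambda_n:=n^\alpha j_n^{-1-\alpha},\qquad D:=S_\alpha/\Gamma(1-\alpha).
\]
If $\lambda_n\to\infty$ (the subcritical regime), then $C_{j_n}(n)/\lambda_n\Rightarrow\alpha D$. If $\lambda_n$ has a finite positive limit, the count is asymptotically mixed Poisson, and if $\lambda_n\to0$ it vanishes in probability.

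Garza and Wang \cite{GW} studied the second-order behavior. In the subcritical regime they considered
\[
X_n(t):=\lambda_n^{-1/2}\Big(C_{j_n}(\fl{s_n(t)})-s_n(t)^\alpha p_{j_n}^{(\alpha)}S_\alpha\Big),\qquad s_n(t):=n\Big(1+\frac t{j_n}\Big)_+,
\]
in $D(\R)$ with the local $J_1$ topology. Let $\zeta$ be a centered continuous Gaussian process with covariance $e^{-|t-t'|}$, independent of the partitions. Their Theorem 1.1 gives $X_n\Rightarrow(\alpha D)^{1/2}\zeta$ when
\[
1\ll j_n\ll n^{\alpha/(1+\alpha)}/(\log\log n)^{1/(1+\alpha)},
\]
and gives quenched convergence if also $j_n\gg(\log n)^2$. They leave open whether the iterated logarithm can be removed, and whether the quenched statement holds for smaller $j_n$. We settle both questions.

Let $(P_\ell)_{\ell\ge1}$ be the asymptotic frequencies of the components in order of appearance, and $(P_\ell^\downarrow)_{\ell\ge1}$ their decreasing rearrangement. Set
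\[
\cP:=\sigma(P_\ell^\downarrow:\ell\ge1)\ \subset\ \cP^*:=\sigma(P_\ell:\ell\ge1).
\]
The result of \cite{GW} is stated for $\cP^*$, while the urn representation describes the conditional law given $\cP$, so we treat both. We say that $X_n\to X$ \emph{almost surely weakly} (a.s.w.) with respect to $\mathcal F$ if $\E(\varphi(X_n)\mid\mathcal F)\to\E(\varphi(X)\mid\mathcal F)$ almost surely for each bounded continuous $\varphi$ \cite{GK}. Finally, write
\[
J_i:=\min_{2^i\le n<2^{i+1}}j_n .
\]

\begin{theorem}[Exact range]\label{thm:main}
Let $(j_n)$ be any sequence of positive integers.
\begin{enumerate}[(i)]
\item We have $X_n\Rightarrow(\alpha D)^{1/2}\zeta$ in $D(\R)$ if and only if
\begin{equation}\label{eq:sub}
j_n\to\infty\quad\text{and}\quad j_n=o\big(n^{\alpha/(1+\alpha)}\big).
\end{equation}
Under \eqref{eq:sub}, if the centering in $X_n$ is replaced by $\E(C_{j_n}(\fl{s_n(t)})\mid\cP)$, then the convergence holds a.s.w.\ with respect to $\cP$.
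\item We have $X_n\to(\alpha D)^{1/2}\zeta$ a.s.w.\ with respect to $\cP$ if and only if \eqref{eq:sub} holds and
\begin{equation}\label{eq:test}
\sum_{i\ge1}\exp\big(-\epsilon\sqrt{J_i}\big)<\infty\quad\text{for every }\epsilon>0.
\end{equation}
The same equivalence holds with respect to $\cP^*$.
\end{enumerate}
\end{theorem}

The second result describes what happens when \eqref{eq:test} fails. For integers $k\ge0$ define
\[
b_k:=\inf\Big\{b>0:\sum_{i\ge1}\exp\big(-bJ_i^{k+1/2}\big)<\infty\Big\}\in[0,\infty].
\]
Thus \eqref{eq:test} means $b_0=0$. Since $J_i\to\infty$ under \eqref{eq:sub}, $b_k<\infty$ implies $b_{k+1}=0$. If all $b_k$ are infinite, let $\cK:=C(\R)$. Otherwise let $k$ be the least index with $b_k<\infty$, and let
\[
\cK:=\Big\{f:\ f\text{ is a polynomial of degree at most }k,\ \ |f^{(k)}|^2\le\frac{k!\,b_k}{2^k\sqrt\pi}\Big\}.
\]

\begin{theorem}[Quenched limit points]\label{thm:cluster}
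Assume \eqref{eq:sub}. Almost surely, the set of weak limit points of the conditional laws of $(\alpha D)^{-1/2}X_n$ given $\cP$ is exactly $\{\mathrm{Law}(\zeta+f):f\in\cK\}$.
\end{theorem}

Comparison with the series $\sum_ii^{-a}$ gives
\[
\liminf_{n\to\infty}\frac{\log\log n}{j_n^{k+1/2}}\le b_k\le\limsup_{n\to\infty}\frac{\log\log n}{j_n^{k+1/2}}.
\]
For nondecreasing $(j_n)$ the right-hand inequality is an equality, because the terms of a convergent monotone series are $o(1/i)$. Under \eqref{eq:sub} we therefore have the following picture.
\begin{enumerate}[(i)]
\item If $j_n\gg(\log\log n)^2$, quenched convergence holds. For nondecreasing sequences this condition is also necessary.
\item If $j_n\sim c(\log\log n)^2$, the limit points are the laws of $\zeta+a$ for constants $|a|\le(\pi c)^{-1/4}$.
\item If $j_n\sim c(\log\log n)^{2/(2k+1)}$, the shifts are polynomials of degree at most $k$. The coefficient of $t^k$ is confined to a compact interval and the other coefficients are arbitrary.
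\item If $j_n=(\log\log n)^{o(1)}$, every continuous shift occurs.
\end{enumerate}

We keep the framework of \cite{GW}: a limit theorem for the infinite urn model, followed by an analysis of the random centering as a compensated Poisson integral. For the urn model, Theorem \ref{thm:urn} gives a necessary and sufficient condition valid for arbitrary frequencies. It removes the rate of regular variation assumed in \cite[Theorem 3.1]{GW}, which is the source of the upper restriction on $j_n$ there. For the centering, the frequencies that matter lie within relative distance about $j_n^{-1/2}$ of $j_n/n$. Their number is at least a power of $n$ throughout the subcritical regime, and this allows sharp Gaussian tail estimates.

Several tools come from earlier work. The de-Poissonization builds on a lemma of Barbour and Gnedin \cite{BG}. The dependence between $D$ and the small frequencies was handled by Wang \cite{Wan} through truncation, whereas we use absolute continuity. Guillotin-Plantard, Hu and Schapira \cite{GHS} identified quenched limit points for a random walk in random scenery through Strassen's law of the iterated logarithm. Theorem \ref{thm:cluster} is in the same spirit, and its lower bound uses the change of measure customary for such laws.

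\subsection*{The paper is organized as follows}
Section \ref{sec:prelim} collects preliminaries and Section \ref{sec:urn} treats the urn model. Section \ref{sec:center} analyzes the random centering and proves both theorems.

\section{Preliminary results}\label{sec:prelim}

Constants $c,C>0$ may change from line to line, and $\|f\|_T:=\sup_{|t|\le T}|f(t)|$. A sequence of processes is \emph{$C$-tight} if it is tight and all its limit points have continuous paths. This property is preserved by sums and differences. We often write $j$ for $j_n$.

\subsection{Chinese restaurant process}
We use three facts from \cite[Chapters 2--4]{Pit}; see also \cite[Section 2]{GW}.
\begin{itemize}
\item Given $\cP$, the partitions are those generated by i.i.d.\ sampling from $(P_\ell^\downarrow)$ (Kingman's representation).
\item For $\theta=0$, the variables $\Gamma_\ell:=D(P_\ell^\downarrow)^{-\alpha}$ are the arrival times of a standard Poisson process, and $D=(\sum_\ell\Gamma_\ell^{-1/\alpha})^{-\alpha}$.
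\item For each $\theta>-\alpha$, the law of $(P_\ell^\downarrow)$ is absolutely continuous with respect to its law for $\theta=0$.
\end{itemize}

\begin{lemma}\label{lem:decouple}
The law of $(D,(\Gamma_\ell)_{\ell\ge2})$ is absolutely continuous with respect to the product of the standard exponential law and the law of the second and later arrival times of a standard Poisson process.
\end{lemma}
\begin{proof}
We may take $\theta=0$. Given $(\Gamma_\ell)_{\ell\ge2}$, the variable $\Gamma_1$ is uniform on $(0,\Gamma_2)$, and $D$ is a smooth function of $\Gamma_1$ with positive derivative. So $D$ has a conditional density.
\end{proof}

\subsection{Karlin model}
Let $p_1\ge p_2\ge\dots\ge0$ have sum one. Balls are thrown independently, each into urn $\ell$ with probability $p_\ell$. Let $K_{m,\ell}$ be the content of urn $\ell$ after $m$ throws, and $C_j(m):=\#\{\ell:K_{m,\ell}=j\}$. In the Poissonized model the urns are filled by independent Poisson processes $\cN_\ell$ of rates $p_\ell$, and $\wt C_j(u):=\#\{\ell:\cN_\ell(u)=j\}$. Write
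\[
q_j(x):=e^{-x}\frac{x^j}{j!},\qquad \mu_j(u):=\E\wt C_j(u)=\sum_\ell q_j(up_\ell).
\]
Stirling's formula and the identity $q_j(x)=xq_{j-1}(x)/j$ give, for $j\ge2$,
\begin{equation}\label{eq:basic}
\sup_{x\ge0}q_j(x)\le j^{-1/2},\qquad\mu_j(u)\le Cuj^{-3/2}.
\end{equation}
We also use the bound $d_{\rm TV}(\mathrm{Bin}(m,p),\mathrm{Poi}(mp))\le p$ \cite{BH}. Summing it over the urns gives $|\E C_j(m)-\mu_j(m)|\le1$. Since $|q_j'|\le1$, the function $\mu_j$ is $1$-Lipschitz. Hence
\begin{equation}\label{eq:means}
|\E C_j(\fl u)-\mu_j(u)|\le2\qquad(j\ge1,\ u\ge0).
\end{equation}
The next lemma is a form of \cite[Lemma 2.1]{BG}.

\begin{lemma}\label{lem:TV}
If $m\to\infty$ and $j=o(m)$, the total variation distance between the laws of $(K_{m,\ell}\wedge(j+1))_{\ell\ge1}$ and $(\cN_\ell(m)\wedge(j+1))_{\ell\ge1}$ tends to zero.
\end{lemma}
\begin{proof}
Discard the urns with $p_\ell=0$ and fix $L$. In both models, the first $L$ urns all contain more than $j$ balls with probability tending to one. The number of balls in the other urns is $\mathrm{Bin}(m,r_L)$ or $\mathrm{Poi}(mr_L)$, where $r_L=\sum_{\ell>L}p_\ell$. Given this number, the allocation has the same law in both models. The upper limit of the distance is thus at most $r_L$. Let $L\to\infty$.
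\end{proof}

\subsection{Two inequalities}
Let $W$ have variance at most $V$. Suppose it is a sum of independent centered variables bounded by $a$, or a compensated Poisson integral of a function bounded by $a$. Bernstein's inequality (see \cite[Proposition 7]{RB} for the Poisson case) states that
\begin{equation}\label{eq:bern}
\P(|W|>x)\le2\exp\Big(-\frac{x^2}{2V+2ax/3}\Big).
\end{equation}
Next let $W$ be a process with $C^1$ paths, and let $x>\delta>0$. If $\|W\|_T>x$, then either $|W(0)|>x-\delta$ or $\int_{-T}^T|W'|\ind_{\{|W|>x-\delta\}}\ge\delta$. The Markov and H\"older inequalities give, for $m>1$,
\begin{equation}\label{eq:cross}
\P(\|W\|_T>x)\le\Big(1+\frac{2T}\delta\sup_{|s|\le T}\|W'(s)\|_{L^m}\Big)\sup_{|s|\le T}\P(|W(s)|>x-\delta)^{1-1/m}.
\end{equation}

\section{The Karlin model with arbitrary frequencies}\label{sec:urn}

In this section the frequencies are deterministic.

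\begin{theorem}\label{thm:urn}
Let $j_n\to\infty$ and $\sigma_n>0$. Then
\[
\sigma_n^{-1}\Big(C_{j_n}(\fl{s_n(t)})-\E C_{j_n}(\fl{s_n(t)})\Big)_{t\in\R}\Rightarrow\zeta\quad\text{in }D(\R)
\]
if and only if
\begin{equation}\label{eq:S}
\sigma_n\to\infty\quad\text{and}\quad\mu_{j_n}(s_n(t))/\sigma_n^2\to1\ \text{ for every }t\in\R.
\end{equation}
\end{theorem}

\begin{proposition}\label{prop:auto}
Let $j_n\to\infty$ and $\sigma_n^2:=\mu_{j_n}(n)\to\infty$. Then \eqref{eq:S} holds in each of the following cases:
\begin{enumerate}[(i)]
\item $j_n/\log n\to\infty$, with no assumption on the frequencies;
\item $\nu(x):=\#\{\ell:p_\ell\ge1/x\}$ is regularly varying with index $\alpha\in(0,1)$.
\end{enumerate}
\end{proposition}

The hypotheses of \cite[Theorem 3.1]{GW} include (ii), and it is shown there that they imply $\mu_{j_n}(n)\sim\alpha\nu(n/j_n)/j_n\to\infty$. That theorem is therefore a special case.

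Put $x_\ell:=np_\ell/j$. For $t>-j$,
\begin{equation}\label{eq:tilt}
q_j(s_n(t)p_\ell)=(1+t/j)^je^{-tx_\ell}q_j(np_\ell).
\end{equation}
So the second part of \eqref{eq:S} is equivalent to
\begin{equation}\label{eq:laplace}
L_n(t):=\sigma_n^{-2}\sum_\ell e^{-tx_\ell}q_j(np_\ell)\to e^{-t}\qquad(t\in\R).
\end{equation}
The functions $L_n$ are monotone and satisfy $|L_n'(t)|\le L_n(t-1)$. Hence \eqref{eq:S} holds locally uniformly once it holds pointwise, and it implies
\begin{equation}\label{eq:deriv}
\sup_{|t|\le T}\Big|\frac{\dd}{\dd t}\mu_j(s_n(t))\Big|=O(\sigma_n^2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:auto}]
We have $q_j(np_\ell)=q_j(j)e^{-jI(x_\ell)}$, where $I(x)=x-1-\log x$ vanishes only at $x=1$. By \eqref{eq:laplace} it suffices to show, for all $\epsilon,T>0$, that
\[
\sum_{\ell:I(x_\ell)>\epsilon}e^{-jI(x_\ell)+Tx_\ell}=o\Big(\sum_\ell e^{-jI(x_\ell)}\Big).
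\]
Since $e^{-(T+2)I(x)+Tx}\le C(x^2\wedge1)$, the left side is at most $Ce^{-j\epsilon}\sum_\ell(x_\ell^2\wedge1)$.

In case (i) this is at most $Cne^{-j\epsilon}\to0$, while the sum on the right is at least $\sigma_n^2$.

In case (ii) put $y=n/j$, which tends to infinity by \eqref{eq:basic}. Potter's bound gives $\sum_\ell(x_\ell^2\wedge1)=\int_0^12x\,\nu(y/x)\dd x=O(\nu(y))$. By regular variation, at least $c\nu(y)$ indices satisfy $I(x_\ell)\le\epsilon/2$. So the sum on the right is at least $c\nu(y)e^{-j\epsilon/2}$.
\end{proof}

\subsection{Convergence of the Poissonized model}
We state the argument in a form that also applies under a finer conditioning.

\begin{lemma}\label{lem:intervals}
For each $n$, let $(U_\ell,V_\ell)_{\ell\ge1}$ be independent pairs with $U_\ell\le V_\ell$ and atomless marginal laws. Let $W_n(t):=\#\{\ell:U_\ell\le t<V_\ell\}$. Suppose that $\sigma_n\to\infty$ and that, for all rational $t\le t'$,
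\begin{enumerate}[(a)]
\item $\sup_\ell\P(U_\ell\le t<V_\ell)\to0$;
\item $\sigma_n^{-2}\sum_\ell\P(U_\ell\le t,\ V_\ell>t')\to e^{t-t'}$;
\item $\sigma_n^{-2}\sum_\ell\P(t<U_\ell\le t')\to t'-t$.
\end{enumerate}
Then $(W_n-\E W_n)/\sigma_n\Rightarrow\zeta$ in $D(\R)$.
\end{lemma}
\begin{proof}
By (a) and (b), the covariances at rational times converge to those of $\zeta$. The summands are independent and of size $O(1/\sigma_n)$, so Lindeberg's theorem gives finite-dimensional convergence at these times. It remains to prove $C$-tightness on $[-T,T]$ for each integer $T$.

Write $W_n(t)=W_n(-T)+A(t)-B(t)$, where $A(t)$ and $B(t)$ count the $U_\ell$ and the $V_\ell$ in $(-T,t]$. Taking expectations and using (b) shows that (c) also holds for the $V_\ell$. So it is enough to treat $A$.

The function $m=\E A$ is continuous and nondecreasing, and $m(t)/\sigma_n^2\to t+T$ locally uniformly. For integers $0\le i\le(2T+1)\sigma_n^2$ choose $t_i$ with $m(t_i)=i$, taking $t_0=-T$. Put $\bar A=A-m$. Each increment $\bar A(t_i)-\bar A(t_{i'})$ is a centered sum of independent indicators of total mean $|i-i'|$, so its fourth moment is at most $4|i-i'|^2$. By Kolmogorov's criterion, the polygonal lines through the points $(i/\sigma_n^2,\bar A(t_i)/\sigma_n)$ are tight. For $t_i\le t\le t_{i+1}$, monotonicity gives
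\[
\bar A(t_i)-1\le\bar A(t)\le\bar A(t_{i+1})+1.
\]
Thus $\bar A(t)/\sigma_n$ is uniformly within $o_\P(1)$ of the polygonal line evaluated at $m(t)/\sigma_n^2$. This proves $C$-tightness.
\end{proof}

Assume \eqref{eq:S}. Let $\tau_r^{(\ell)}$ be the $r$th arrival time of $\cN_\ell$, and for $p_\ell>0$ take
\begin{equation}\label{eq:UV}
U_\ell=j\big(\tau_j^{(\ell)}/n-1\big),\qquad V_\ell=j\big(\tau_{j+1}^{(\ell)}/n-1\big).
\end{equation}
Then $W_n(t)=\wt C_j(s_n(t))$ for $t>-j$. Condition (a) follows from \eqref{eq:basic}. With $s=s_n(t)$ and $s'=s_n(t')$, the sums in (b) and (c) are
\[
\sum_\ell q_j(sp_\ell)e^{-(s'-s)p_\ell}=\Big(\frac s{s'}\Big)^j\mu_j(s')
\quad\text{and}\quad
\int_s^{s'}\frac ju\,\mu_j(u)\dd u=\int_t^{t'}\frac{\mu_j(s_n(r))}{1+r/j}\dd r .
\]
Both have the required asymptotics. Therefore
\begin{equation}\label{eq:pois}
\wt Z_n:=\sigma_n^{-1}\big(\wt C_j(s_n(\cdot))-\mu_j(s_n(\cdot))\big)\Rightarrow\zeta.
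\end{equation}

\subsection{De-Poissonization}
\begin{proof}[Proof of Theorem \ref{thm:urn}]
\emph{Sufficiency.} By \eqref{eq:basic} and \eqref{eq:S} we have $\sigma_n^2\le Cnj^{-3/2}$, and in particular $j=o(n)$. Fix $T$ and let $m=\fl{s_n(-T)}$. Couple the two models at time $m$ so that the vectors in Lemma \ref{lem:TV} agree with probability tending to one.

Let $m+\tau_r$ be the time of the $r$th Poisson arrival after $m$, with $\tau_0=0$. Put ball $m+r$ of the discrete model in the urn that receives this arrival. On the coupling event, $C_j(m+r)=\wt C_j(m+\tau_r)$ for all $r\ge0$.

For $|t|\le T$ define $\hat t$ by $s_n(\hat t)=m+\tau_r$, where $r=\fl{s_n(t)}-m\le2Tn/j+1$. Kolmogorov's maximal inequality gives $\max_{r\le2Tn/j+1}|\tau_r-r|=O_\P(\sqrt{n/j})$, so
\[
\sup_{|t|\le T}|\hat t-t|=O_\P(\sqrt{j/n})=o_\P(1).
\]
On the coupling event,
\[
\frac{C_j(\fl{s_n(t)})-\mu_j(s_n(t))}{\sigma_n}=\wt Z_n(\hat t)+\frac{\mu_j(s_n(\hat t))-\mu_j(s_n(t))}{\sigma_n}.
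\]
By \eqref{eq:deriv}, the last term is uniformly $O_\P(\sigma_n\sqrt{j/n})=O_\P(j^{-1/4})$. By $C$-tightness, $\wt Z_n(\hat t)-\wt Z_n(t)\to0$ uniformly in probability. Now apply \eqref{eq:pois} and \eqref{eq:means}.

\emph{Necessity.} The normalized count at $t=0$ lies in a translate of $\sigma_n^{-1}\mathbb Z$ and is bounded in absolute value by $n/(j\sigma_n)$. A standard normal limit thus forces $\sigma_n\to\infty$ and $j=o(n)$.

Fix $t$ and put $m=\fl{s_n(t)}$. Lemma \ref{lem:TV} and \eqref{eq:means} show that $(\wt C_j(m)-\mu_j(m))/\sigma_n$ is asymptotically standard normal. The variance of $\wt C_j(m)$ is $(1+O(j^{-1/2}))\mu_j(m)$, so Fatou's lemma gives $\mu_j(m)\to\infty$. By Lindeberg's theorem, normalizing by $\mu_j(m)^{1/2}$ also gives a standard normal limit. Hence $\sigma_n^2\sim\mu_j(m)\sim\mu_j(s_n(t))$.
\end{proof}

\section{The random centering}\label{sec:center}

Assume \eqref{eq:sub}. For $d>0$ and a summable positive sequence $(p_\ell)$, define
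\[
\Delta_j(u):=\sum_\ell q_j(up_\ell)-\alpha du^\alpha\frac{\Gamma(j-\alpha)}{j!},\qquad\sigma_n^2:=\alpha d\lambda_n,\qquad F_n(t):=\frac{\Delta_{j_n}(ne^{t/j_n})}{\sigma_n}.
\]
For the Chinese restaurant process we take $p_\ell=P_\ell^\downarrow$ and $d=D$. Then $\Delta_j(u)=\mu_j(u)-u^\alpha p_j^{(\alpha)}S_\alpha$.

\begin{proposition}\label{prop:center}
For the Chinese restaurant process and every $T>0$:
\begin{enumerate}[(i)]
\item $\|F_n\|_T\to0$ in probability, and $\|F_n\|_T/\sigma_n\to0$ almost surely;
\item if $b_0=0$, then $\|F_n\|_T\to0$ almost surely;
\item almost surely, the set of limit points of $(F_n)$ under locally uniform convergence is $\cK$.
\end{enumerate}
\end{proposition}

\subsection{Key estimates}\label{sec:key}
In this subsection $d$ is a constant and $p_\ell=(d/\Gamma_\ell)^{1/\alpha}$, where $(\Gamma_\ell)$ are standard Poisson arrival times. The $p_\ell$ then form a Poisson process of intensity $\alpha dp^{-\alpha-1}\dd p$, and $\E\Delta_j(u)=0$.

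For given $j$ and $u$, the points $y_\ell=\sqrt j\log(up_\ell/j)$ form a Poisson process on $\R$ of intensity $Mw_j$, where
\[
M=M(j,u):=\alpha du^\alpha j^{-\alpha-1/2},\qquad w_j(\dd y):=e^{-\alpha y/\sqrt j}\dd y.
\]
Let $\eta$ be its compensated counting measure, and put $h_j(y):=\sqrt j\,q_j(je^{y/\sqrt j})$. Define
\[
Y_{j,u}(s):=\sqrt{j/M}\,\Delta_j(ue^{s/\sqrt j})=M^{-1/2}\int h_j(y+s)\,\eta(\dd y).
\]
Write $Y_n:=Y_{j_n,n}$ and $M_n:=M(j_n,n)=\sigma_n^2\sqrt{j_n}$. Then
\begin{equation}\label{eq:FY}
F_n^{(r)}(t)=j^{-1/4-r/2}\,Y_n^{(r)}(t/\sqrt j),\qquad r\ge0.
\end{equation}
We shall repeatedly use the bound
\begin{equation}\label{eq:M}
M(j,u)\ge c\,u^{\alpha/(2+2\alpha)}\qquad\text{whenever }j\le(2u)^{\alpha/(1+\alpha)}.
\end{equation}
Let $\phi$ be the standard normal density, and let $\partial$ denote differentiation.

\begin{lemma}\label{lem:kernel}
For each $r\ge0$ we have $h_j^{(r)}\to\phi^{(r)}$ pointwise, and $|h_j^{(r)}(y)|\le C_re^{-2|y|}$ for all $y$ and all large $j$. Moreover, for $k\ge0$,
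\begin{equation}\label{eq:vk}
v_k:=\min\big\{\|Q(\partial)\phi\|_{L^2(\R)}^2:Q\text{ monic of degree }k\big\}=\frac{k!}{2^{k+1}\sqrt\pi}.
\end{equation}
\end{lemma}
\begin{proof}
We have $h_j=\sqrt j\,q_j(j)e^{-\Phi_j}$, with $\Phi_j(y)=j(e^{y/\sqrt j}-1-y/\sqrt j)\ge0$. The function $\Phi_j$ and its derivatives converge to $y^2/2$ and its derivatives. With Stirling's formula this gives the first claim.

Every derivative of $\Phi_j$ of positive order is bounded by $e^{2|y|}$, so $|h_j^{(r)}(y)|\le C_re^{2r|y|-\Phi_j(y)}$. Let $R=4r+6$. Since $\Phi_j$ is convex, $\Phi_j(0)=0$ and $\Phi_j(\pm R)\to R^2/2$, we have $\Phi_j(y)\ge(2r+2)|y|$ for $|y|\ge R$ and large $j$. This gives the second claim.

Finally, $Q(\partial)\phi=(-1)^k\wt Q\phi$, where $\wt Q$ ranges over all monic polynomials of degree $k$. The minimum of $\int\wt Q(y)^2e^{-y^2}\dd y$ is attained by the monic Hermite polynomial and equals $\sqrt\pi\,k!/2^k$. Dividing by $2\pi$ gives \eqref{eq:vk}.
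\end{proof}

Since $w_j(\dd y)\le e^{|y|}\dd y$, the lemma justifies termwise differentiation and dominated convergence below. It also gives a simple moment bound. Let $\eta'$ be any compensated Poisson measure with intensity at most $2M_nw_j$, and let $G(t)=j^{-1/4}M_n^{-1/2}\int h_j(y+t/\sqrt j)\,\eta'(\dd y)$. For $|t|\le T$, both $G(t)$ and $G'(t)$ have variance $O(j^{-1/2})$. Therefore
\begin{equation}\label{eq:small}
\E\|G\|_T\le\E|G(0)|+\int_{-T}^T\E|G'(t)|\dd t\le C_Tj^{-1/4}.
\end{equation}
In particular, $\|F_n\|_T\to0$ in probability.

\begin{lemma}[Upper bound]\label{lem:upper}
Let $Q$ be a nonzero polynomial, $V:=\|Q(\partial)\phi\|_{L^2(\R)}^2$ and $H_n:=\|Q(\partial)Y_n\|_1=\sup_{|s|\le1}|Q(\partial)Y_n(s)|$. Almost surely, $H_n=O(\log n)$ and
\[
\limsup_{n\to\infty}j_n^{-k/2-1/4}H_n\le\sqrt{2Vb_k}\qquad(k\ge0).
\]
\end{lemma}
\begin{proof}
Fix $\epsilon\in(0,1/2)$ and let $W=Q(\partial)Y_{j,u}$. By Lemma \ref{lem:kernel}, $W(s)$ is a compensated Poisson integral with integrand $O(M^{-1/2})$. Its variance tends to $V$ as $j\to\infty$, uniformly in $u$ and $|s|\le2$. The same reasoning and \eqref{eq:bern} show that each moment of $W'(s)$ is uniformly bounded when $M\ge1$ and $j$ is large.

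Apply \eqref{eq:bern}, and then \eqref{eq:cross} with $\delta=1$ and $m$ large. We obtain constants $c,C,j_0$ such that
\begin{equation}\label{eq:tail}
\P\Big(\sup_{|s|\le2}|W(s)|>x\Big)\le Ce^{-(1-\epsilon)x^2/(2V)}\qquad(j\ge j_0,\ M\ge1,\ 0\le x\le c\sqrt M).
\end{equation}

Let $u_a=2^ie^{a/\sqrt j}$ for integers $0\le a\le\sqrt j$. Each $n\in[2^i,2^{i+1})$ equals $u_ae^{z/\sqrt j}$ for some $a$ and some $z\in[0,1)$, and then
\[
Y_{j,n}(s)=e^{-\alpha z/(2\sqrt j)}\,Y_{j,u_a}(s+z).
\]
Let $H_{i,j}$ be the maximum of $\sup_{|s|\le1}|Q(\partial)Y_{j,n}(s)|$ over these $n$. For large $i$, every value $j$ taken by $j_n$ on this block satisfies $J_i\le j\le2^{(i+1)\alpha/(1+\alpha)}$. For all $j$ in this range, \eqref{eq:M} and \eqref{eq:tail} give
\begin{equation}\label{eq:block}
\P(H_{i,j}>x)\le C\sqrt j\,e^{-(1-\epsilon)x^2/(2V)},
\end{equation}
provided $i$ is large and $x$ is bounded by a fixed power of $i$.

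Take $x=i$ and sum over $j$ and $i$. The Borel--Cantelli lemma gives $H_n\le\log_2n$ eventually. In particular, $j_n^{-1/4}H_n\to0$ along the indices with $j_n>\fl{\log_2n}^5$.

For the other indices we may assume $b_k<\infty$. Choose $A$ with $(1-2\epsilon)A^2>2Vb_k$. Then \eqref{eq:block} yields
\[
\sum_{J_i\le j\le i^5}\P\big(H_{i,j}>Aj^{k/2+1/4}\big)\le C\exp\Big(-\frac{(1-2\epsilon)A^2}{2V}J_i^{k+1/2}\Big).
\]
This is summable in $i$ by the definition of $b_k$. Apply Borel--Cantelli again, then let $\epsilon\downarrow0$ and $A\downarrow\sqrt{2Vb_k}$.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $f$ be a polynomial of degree at most $k$ with $|f^{(k)}|^2<2v_kb_k$. Almost surely, $\liminf_n\|F_n-f\|_T=0$ for every $T$.
\end{lemma}
\begin{proof}
Put $\beta=k+1/2$ and choose $b,b'$ with $|f^{(k)}|^2/(2v_k)<b<b'<b_k$. Choose $n_i\in[2^i,2^{i+1})$ with $j_{n_i}=J_i$.

\emph{Step 1: disjoint windows.} We construct a set $\mathcal I$ of indices such that $J_i\le i$ on $\mathcal I$, the intervals $[J_i/(en_i),\,eJ_i/n_i]$ for $i\in\mathcal I$ are disjoint, and
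\begin{equation}\label{eq:div}
\sum_{i\in\mathcal I}e^{-bJ_i^\beta}=\infty.
\end{equation}
The series $\sum_ie^{-b'J_i^\beta}$ diverges, and the terms with $J_i>i$ have a finite sum. Discard those terms, and group the others by the value of $m=i-\fl{\log_2J_i}$. Within a group the $J_i$ are distinct. If $J$ is the least of them, the group contributes at most $\sum_{j\ge J}e^{-b'j^\beta}\le Ce^{-bJ^\beta}$.

Keep only the index attaining this least value in each group. The series in \eqref{eq:div} diverges over these indices, hence also over those with $m$ in some residue class modulo $6$. The latter indices form $\mathcal I$. Their intervals are disjoint, because the interval attached to $m$ lies in $(2^{-m-3},2^{-m+3})$.

Below $i\to\infty$ in $\mathcal I$, and $n=n_i$, $j=J_i$, $M=M_n$. Split $F_n=F_n^{\rm in}+F_n^{\rm out}$ by restricting the Poisson integral to $|y|\le\sqrt j$ and to its complement. Fix $\epsilon,T>0$ and set
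\[
A_i=\{\|F_n^{\rm in}-f\|_T\le\epsilon\},\qquad B_i=\{\|F_n^{\rm out}\|_T\le\epsilon\}.
\]
The events $A_i$ are independent, since they depend on the points $p_\ell$ in disjoint intervals. Each $B_i$ is independent of $A_i$, and $\P(B_i)\to1$ by \eqref{eq:small}.

\emph{Step 2: change of measure.} We seek $\psi_j=\ind_{[-\sqrt j,\sqrt j]}\sum_{r=0}^kc_{j,r}\phi^{(r)}$ with
\begin{equation}\label{eq:system}
\int h_j^{(r)}\psi_j\,\dd w_j=j^{(r-k)/2}f^{(r)}(0),\qquad r=0,\dots,k.
\end{equation}
The matrix of this linear system converges to the Gram matrix $\Sigma$ of $\phi,\dots,\phi^{(k)}$ in $L^2(\R)$, which is invertible. The right side converges to $(0,\dots,0,f^{(k)})$. So for large $j$ there is a solution, the $\psi_j$ are uniformly bounded, and
\begin{equation}\label{eq:energy}
\int\psi_j^2\,\dd w_j\to|f^{(k)}|^2(\Sigma^{-1})_{kk}=|f^{(k)}|^2/v_k<2b.
\end{equation}
Here we used that $1/(\Sigma^{-1})_{kk}$ is the squared distance from $\phi^{(k)}$ to the span of the lower derivatives, which is $v_k$.

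Put $\gamma=j^{\beta/2}M^{-1/2}$. Since $j\le i$, \eqref{eq:M} gives $\gamma\to0$. Let $\mathbb Q$ be the law under which the points $y_\ell$ are Poisson with intensity $(1+\gamma\psi_j)Mw_j$. Then
\[
g(t):=\E_{\mathbb Q}F_n^{\rm in}(t)=j^{k/2}\int h_j(y+t/\sqrt j)\,\psi_j(y)\,w_j(\dd y).
\]
By \eqref{eq:system}, $g^{(r)}(0)=f^{(r)}(0)$ for $r\le k$. By Lemma \ref{lem:kernel}, $\|g^{(k+1)}\|_T=O(j^{-1/2})$. Hence $\|g-f\|_T\to0$. Applying \eqref{eq:small} under $\mathbb Q$ to $F_n^{\rm in}-g$ gives $\mathbb Q(A_i)\to1$.

The log-likelihood ratio is
\[
\Lambda:=\log\frac{\dd\mathbb Q}{\dd\P}=\sum_\ell\log(1+\gamma\psi_j(y_\ell))-\gamma M\int\psi_j\,\dd w_j.
\]
Under $\mathbb Q$ it has variance $O(M\gamma^2)=O(j^\beta)$ and mean
\[
M\int\big[(1+\gamma\psi_j)\log(1+\gamma\psi_j)-\gamma\psi_j\big]\dd w_j=\Big(\frac12+o(1)\Big)j^\beta\int\psi_j^2\,\dd w_j.
\]
By \eqref{eq:energy} and Chebyshev's inequality, $\mathbb Q(\Lambda\le bj^\beta)\to1$. For large $i$, therefore,
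\[
\P(A_i)\ge e^{-bj^\beta}\,\mathbb Q(A_i\cap\{\Lambda\le bj^\beta\})\ge\tfrac12e^{-bj^\beta}.
\]

\emph{Step 3: conclusion.} Let $a_N$ be the sum of $\P(A_i)$ over $i\in\mathcal I$, $i\le N$. Then $a_N\to\infty$ by \eqref{eq:div}. By independence, the number of these $A_i$ that occur is $(1+o_\P(1))a_N$. The expected number of the events $A_i\setminus B_i$ that occur is $o(a_N)$. So the number of the events $A_i\cap B_i$ that occur tends to infinity in probability, and by monotonicity almost surely. On each such event, $\|F_{n_i}-f\|_T\le2\epsilon$. Let $\epsilon\downarrow0$ and $T\uparrow\infty$ along sequences.
\end{proof}

\subsection{Proof of Proposition \ref{prop:center}}
We first transfer the results of Section \ref{sec:key}, namely Lemmas \ref{lem:upper} and \ref{lem:lower} and the convergence $\|F_n\|_T\to0$ in probability. Deleting or restoring the point $p_1$ changes each derivative of $Y_n$ uniformly by $O(M_n^{-1/2})=o(1)$, and so affects none of these results. With $p_1$ deleted they are statements about $(d,(\Gamma_\ell)_{\ell\ge2})$, valid for each fixed $d$. By Fubini's theorem they hold under the product law of Lemma \ref{lem:decouple}. Absolute continuity preserves both almost sure statements and convergence in probability. So they hold for the Chinese restaurant process, with $d=D$.

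By \eqref{eq:FY}, Lemma \ref{lem:upper} with $Q=1$, and \eqref{eq:M}, we have $\|F_n\|_T/\sigma_n=O(M_n^{-1/2}\log n)\to0$ almost surely. This completes (i). The same lemma with $Q=1$ and $k=0$ gives (ii).

For (iii), note that $2v_kb_k=k!\,b_k/(2^k\sqrt\pi)$. We first show that every limit point lies in $\cK$. This is trivial if all $b_k$ are infinite, so let $k$ be the least index with $b_k<\infty$. Then $b_{k+1}=0$, and Lemma \ref{lem:upper} with $Q(x)=x^{k+1}$ gives $\|F_n^{(k+1)}\|_T\to0$ for all $T$. Thus $F_n$ differs from its Taylor polynomial of degree $k$ at zero by $o(1)$, locally uniformly.

Suppose that $F_n\to f$ along a subsequence. Then $f$ is a polynomial of degree at most $k$, and $F_n^{(r)}(0)\to f^{(r)}(0)$ for $r\le k$ along that subsequence. Let $Q(x)=\sum_{r\le k}a_rx^r$, with $a_k=1$, attain the minimum in \eqref{eq:vk}. By \eqref{eq:FY},
\[
j^{-k/2-1/4}\,Q(\partial)Y_n(0)=\sum_{r=0}^ka_rj^{(r-k)/2}F_n^{(r)}(0)\to f^{(k)}.
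\]
Lemma \ref{lem:upper} now gives $|f^{(k)}|^2\le2v_kb_k$, so $f\in\cK$.

Conversely, the set of limit points is closed, so it suffices to show that it contains a countable dense subset of $\cK$.
\begin{itemize}
\item If $0<b_k<\infty$, apply Lemma \ref{lem:lower} with this $k$.
\item If $b_k=0$ and $k\ge1$, then $\cK$ consists of all polynomials of degree at most $k-1$. Apply the lemma with $k-1$, for which $b_{k-1}=\infty$.
\item If $b_0=0$, then $\cK=\{0\}$, and (ii) applies.
\item If all $b_k$ are infinite, the lemma applies to every polynomial, and polynomials are dense in $C(\R)$.\qed
\end{itemize}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:cluster}}
Assume \eqref{eq:sub}, and recall that $\sigma_n^2=\alpha D\lambda_n\to\infty$. Write
\[
(\alpha D)^{-1/2}X_n=Z_n+f_n,
\]
where
\[
Z_n(t):=\frac{C_j(\fl{s_n(t)})-\mu_j(s_n(t))}{\sigma_n},\qquad f_n(t):=\frac{\Delta_j(s_n(t))}{\sigma_n}.
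\]
The function $f_n$ is continuous and $\cP$-measurable, and $f_n(t)=F_n(j\log(1+t/j))$ for $t>-j$. These time changes and their inverses converge locally uniformly to the identity. So Proposition \ref{prop:center} also holds for $f_n$.

Since $s_n(t)^\alpha p_j^{(\alpha)}S_\alpha\sim\sigma_n^2$, part (i) of that proposition shows that the frequencies satisfy \eqref{eq:S} almost surely. By Kingman's representation, Theorem \ref{thm:urn} and \eqref{eq:means},
\begin{equation}\label{eq:Z}
\text{almost surely, }Z_n\Rightarrow\zeta\text{ under the conditional law given }\cP.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
Fix frequencies for which \eqref{eq:Z} and Proposition \ref{prop:center}(iii) hold. If $f_n\to f$ along a subsequence, then $Z_n+f_n\Rightarrow\zeta+f$ along it.

Conversely, suppose that $Z_n+f_n$ converges in law along a subsequence. Its jumps are at most $1/\sigma_n$, so it is $C$-tight there. So is the difference $f_n=(Z_n+f_n)-Z_n$, which is deterministic. By the Arzel\`a--Ascoli theorem, $f_n$ converges along a further subsequence to some $f$. Then $f\in\cK$, and the limit law is that of $\zeta+f$.
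\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Under \eqref{eq:sub}, the statement with conditional centering follows from \eqref{eq:Z} and \eqref{eq:means}. Every subsequence has a further subsequence along which $f_n\to0$ locally uniformly, almost surely. Along it, \eqref{eq:Z} gives $X_n\to(\alpha D)^{1/2}\zeta$ a.s.w. Hence the whole sequence converges weakly.

Conversely, assume $X_n\Rightarrow(\alpha D)^{1/2}\zeta$. If $j_n$ took a value $j$ infinitely often, then $X_n(-j)=0$ along those indices, which is impossible. So $j_n\to\infty$.

Suppose that $\lambda_n$ is bounded along a subsequence. All jumps of $X_n$ have size $\lambda_n^{-1/2}$, and the limit is continuous. So along this subsequence, with probability tending to one, $X_n$ has no jump in $[0,1]$. On that event $X_n(1)\le X_n(0)$, because the centering increases in $t$. This contradicts $\P(\zeta(1)>\zeta(0))=1/2$. Thus $\lambda_n\to\infty$.
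\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) for $\cP$]
Sufficiency follows from \eqref{eq:Z} and Proposition \ref{prop:center}(ii). For necessity, a.s.w.\ convergence implies weak convergence and hence \eqref{eq:sub}. If $b_0>0$, then $\cK$ contains a positive constant. Take $\varphi(x)=\arctan\int_0^1x(t)\dd t$, which is bounded and continuous on $D(\R)$. Theorem \ref{thm:cluster} gives $\limsup_n\E(\varphi(X_n)\mid\cP)>0$ almost surely, whereas $\E(\varphi((\alpha D)^{1/2}\zeta)\mid\cP)=0$.
\end{proof}

\subsection{Conditioning on the order of appearance}
It remains to prove Theorem \ref{thm:main}(ii) for $\cP^*$. Realize the partitions from the Poissonized model with $p_\ell=P_\ell^\downarrow$. Then $C_j(m)=\wt C_j(\tau_m)$, where $\tau_m$ now denotes the $m$th arrival time of the standard Poisson process $\sum_\ell\cN_\ell$. Put
\[
E_\ell:=p_\ell\tau_1^{(\ell)},\qquad\cG:=\sigma(p_\ell,E_\ell:\ell\ge1).
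\]
The components appear in the order of the times $E_\ell/p_\ell$, so $\cP\subset\cP^*\subset\cG$. By conditional dominated convergence, a.s.w.\ convergence to $(\alpha D)^{1/2}\zeta$ passes from each of these $\sigma$-algebras to the smaller ones. Necessity therefore follows from the case of $\cP$, and it is enough to prove sufficiency for $\cG$.

Assume \eqref{eq:sub} and \eqref{eq:test}. Fix frequencies for which $f_n\to0$ locally uniformly, so that \eqref{eq:S} holds. Below, $\P$ and $\E$ refer to these fixed frequencies, and the $E_\ell$ are i.i.d.\ standard exponential variables. Given $\cG$ the urns are independent. Setting $q_r=0$ on $(-\infty,0)$, we have for $r\ge2$
\[
\rho_{r,\ell}(u):=\P(\cN_\ell(u)=r\mid\cG)=q_{r-1}(up_\ell-E_\ell)\le Cr^{-1/2},\qquad\E\rho_{r,\ell}(u)=q_r(up_\ell).
\]

\emph{Step 1: Lemma \ref{lem:intervals} applies given $\cG$, almost surely.} We use the pairs \eqref{eq:UV}. Condition (a) follows from the bound on $\rho_{j,\ell}$. Fix rational $t\le t'$, and let $g_\ell$ be the conditional probability given $\cG$ of the event in (b) or in (c).

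In case (b), $g_\ell\le Cj^{-1/2}$. In case (c), $g_\ell\le Cx_\ell j^{-1/2}$, because $p_\ell\tau_j^{(\ell)}-E_\ell$ has conditional density $q_{j-2}$. In both cases \eqref{eq:tilt} gives $\E g_\ell\le Ce^{Cx_\ell}q_j(np_\ell)$. By \eqref{eq:laplace}, it follows that
\[
\sum_\ell\E g_\ell^m\le C_m\sigma_n^2j^{-(m-1)/2}\qquad(m\ge1).
\]
Rosenthal's inequality now yields
\[
\E\Big|\sigma_n^{-2}\sum_\ell(g_\ell-\E g_\ell)\Big|^{2m}\le C_m\big(M_n^{-m}+M_n^{1-2m}\big).
\]
By \eqref{eq:M}, this is summable in $n$ when $m$ is large. The unconditional versions of (b) and (c) were verified in Section \ref{sec:urn}, so the conditional versions hold almost surely.

\emph{Step 2: the conditional mean.} We claim that, almost surely and locally uniformly,
\[
R_n(t):=\sigma_n^{-1}\sum_\ell\big(\rho_{j,\ell}(s_n(t))-q_j(s_n(t)p_\ell)\big)\to0.
\]
For $|t|\le T$, the summands and the variance of $R_n(t)$ are $O(j^{-1/2})$. So \eqref{eq:bern} gives $\P(|R_n(t)|>\epsilon)\le2e^{-c\sqrt j}$. The derivative of $\rho_{j,\ell}(s_n(t))$ is $x_\ell(\rho_{j-1,\ell}-\rho_{j,\ell})(s_n(t))$. Using $xq_{j-1}(x)=jq_j(x)$, \eqref{eq:tilt} and \eqref{eq:laplace}, we get
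\[
\E R_n'(t)^2\le C\sigma_n^{-2}\sum_\ell x_\ell^2\,(q_{j-1}+q_j)(s_n(t)p_\ell)\le C.
\]
By \eqref{eq:cross} with $m=2$, for all $T,\epsilon>0$ and all large $n$,
\begin{equation}\label{eq:R}
\P(\|R_n\|_T>2\epsilon)\le Ce^{-c\sqrt{j_n}}.
\end{equation}

Put two indices in the same class if they have the same value $j$ of $j_n$ and lie in the same interval $2^i[1+a/j,\,1+(a+1)/j)$, where $0\le a<j$ is an integer. If $n$ and $n'$ are in the same class, then $s_{n'}([-T,T])\subset s_n([-2T-1,2T+1])$ and $\sigma_n\le2\sigma_{n'}$. Hence $\|R_{n'}\|_T\le2\|R_n\|_{2T+1}$, and it suffices to consider one representative of each class. The sum of the bounds \eqref{eq:R} over the representatives is at most
\[
C\sum_i\sum_{j\ge J_i}je^{-c\sqrt j}\le C\sum_ie^{-c\sqrt{J_i}/2}<\infty
\]
by \eqref{eq:test}. The claim follows from the Borel--Cantelli lemma.

\emph{Step 3: de-Poissonization.} Steps 1 and 2, with $f_n\to0$, show that almost surely
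\[
\sigma_n^{-1}\big(\wt C_j(s_n(\cdot))-s_n(\cdot)^\alpha p_j^{(\alpha)}S_\alpha\big)\Rightarrow\zeta
\]
under the conditional law given $\cG$. Define $\hat t$ by $s_n(\hat t)=\tau_{\fl{s_n(t)}}$, so that $C_j(\fl{s_n(t)})=\wt C_j(s_n(\hat t))$. The law of the iterated logarithm gives
\[
\sup_{|t|\le T}|s_n(\hat t)-s_n(t)|=O(\sqrt{n\log\log n})
\]
almost surely, and hence also under almost every conditional law. Since $\alpha/(1+\alpha)<1/2$, we get $\hat t-t=O(j\sqrt{(\log\log n)/n})\to0$ uniformly for $|t|\le T$. Replacing $t$ by $\hat t$ changes the centering by $O(\sigma_n^2\sqrt{(\log\log n)/n})$, which is $o(\sigma_n)$ because $\sigma_n^2=O(n^\alpha)$. As $\zeta$ is continuous, we conclude that $X_n\to(\alpha D)^{1/2}\zeta$ a.s.w.\ with respect to $\cG$. This completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
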